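\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\d{\mathrm{d}}
\def\D{\mathrm{D}}
\def\Cset{\mathbb{C}}
\def\Nset{\mathbb{N}}
\def\Rset{\mathbb{R}}
\def\Tset{\mathbb{T}}
\def\Zset{\mathbb{Z}}
\def\O{\mathscr{O}}
\def\T{\mathscr{T}}
\def\Z{\mathscr{Z}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Smooth nonintegrability of the restricted three-body problem]
{Smooth nonintegrability of the\\ restricted three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The circular restricted three-body problem is known to be meromorphically nonintegrable and, in the planar case, to contain horseshoes. Neither fact excludes a complete set of smooth first integrals. We prove that, for every mass ratio, neither the planar nor the spatial problem has a complete set of $C^1$ first integrals that are independent almost everywhere. The obstruction is carried by invariant tori filling a set of positive measure, and it is local near each of them. Our tool is a general criterion for analytic Hamiltonian systems. Near a homoclinic tangency the complexified return maps have only finitely many periodic orbits of each period, whereas a complete set of $C^1$ first integrals near a single KAM torus would produce a curve of such orbits.
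\end{abstract}
\maketitle

\section{Introduction}

We consider the circular restricted three-body problem in the rotating frame. The planar problem is the Hamiltonian system defined by
\begin{equation}
H_2=\tfrac12(p_x^2+p_y^2)+yp_x-xp_y-U(x,y,0),
\label{eqn:pp}
\end{equation}
and the spatial problem is the one defined by
\begin{equation}
H_3=\tfrac12(p_x^2+p_y^2+p_z^2)+yp_x-xp_y-U(x,y,z),
\label{eqn:sp}
\end{equation}
where $0<\mu<1$ and
\[
U=\frac{\mu}{\sqrt{(x-1+\mu)^2+y^2+z^2}}+\frac{1-\mu}{\sqrt{(x+\mu)^2+y^2+z^2}}.
\]
They describe a massless particle attracted by two primaries of masses $\mu$ and $1-\mu$ (see, e.g., \cite{MO17}). Whether such a system is integrable can depend on the regularity required of the first integrals. We use the weakest class in which the usual definition makes sense.

\begin{dfn}
\label{dfn:int}
A Hamiltonian system with $n$ degrees of freedom is \emph{$C^1$-integrable} if it has $n$ first integrals of class $C^1$, one of which is the Hamiltonian, that are in involution and whose differentials are linearly independent almost everywhere.
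\end{dfn}

Poincar\'e \cite{P92} proved that \eqref{eqn:pp} has no additional first integral that is analytic in the state variables and in $\mu$. For a fixed mass ratio, real-analytic nonintegrability of \eqref{eqn:pp} follows from transverse intersections of the stable and unstable manifolds of infinity \cite{M73}. These were found by Llibre and Sim\'o \cite{LS80} for small $\mu$, by Xia \cite{X92} for all but finitely many $\mu$, and by Guardia, Mart\'in and Seara \cite{GMS16} for every $\mu$. Yagasaki \cite{Y21} used differential Galois theory to show that, for every $\mu$, neither \eqref{eqn:pp} nor \eqref{eqn:sp} has a complete set of meromorphic first integrals in involution, independent almost everywhere, in complex neighborhoods of the primaries. For meromorphic nonintegrability of the general three- and $n$-body problems see \cite{T01,MPC25}.

All these results use analyticity of the first integrals in an essential way, and their methods cannot do without it. A horseshoe has measure zero, and a smooth first integral may simply be flat on it. Indeed, Bolsinov and Taimanov \cite{BT00} found an analytic geodesic flow with positive topological entropy that is $C^\infty$-integrable. The same happens in celestial mechanics: Knauf and Taimanov \cite{KT05} showed that at high energies the $n$-centre problem is smoothly integrable, although it is chaotic and analytically nonintegrable. Poincar\'e's observation that first integrals are dependent along a nondegenerate periodic orbit does apply to $C^1$ functions. To contradict Definition~\ref{dfn:int}, however, one needs such orbits to accumulate on a set of positive measure, and hence information on resonances of arbitrarily high order. This can be arranged for generic Hamiltonians \cite{MM74}, but we know of no published result of this kind for \eqref{eqn:pp} or \eqref{eqn:sp}, for any value of $\mu$. We prove the following theorem.

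\begin{thm}
\label{thm:main}
For every $\mu\in(0,1)$, neither \eqref{eqn:pp} nor \eqref{eqn:sp} is $C^1$-integrable. More precisely, the following statements hold.
\begin{enumerate}
\item[\rm(i)]
There is an open interval of energies for each of which the energy level of \eqref{eqn:pp} contains a compact set of positive three-dimensional measure, consisting of invariant two-tori. If $F$ is a $C^1$ first integral defined near one of these tori in its energy level, then $\d F=0$ on the torus.
\item[\rm(ii)]
The phase space of \eqref{eqn:sp} contains a compact set of positive six-dimensional measure, consisting of invariant three-tori. If $F_1,F_2$ are $C^1$ first integrals defined near one of these tori, in involution or not, then $\d H_3\wedge\d F_1\wedge\d F_2=0$ on the torus.
\end{enumerate}
\end{thm}

The first sentence follows from (i), by Fubini's theorem, and from (ii). Theorem~\ref{thm:main} thus gives the conclusion of \cite{Y21} on the real phase space with ``meromorphic'' replaced by ``$C^1$''. Our tori lie far from the primaries, so the local statement of \cite{Y21} is not a special case. The theorem is also compatible with the smooth integrability on Cantor sets proved by P\"oschel \cite{Po82}, whose functions are conserved only on the KAM tori.

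The proof rests on a criterion established in Section~2. For two degrees of freedom it says that \emph{an analytic system with a quadratic homoclinic tangency, unfolded generically by the energy, is not $C^1$-integrable}. This is a smooth counterpart of the classical fact that a transverse homoclinic orbit prevents analytic integrability. The hypothesis involves no condition on high-order resonances, because one compactness argument in the complex domain deals with all of them at once. For three degrees of freedom we carry the obstruction from the invariant plane to a set of positive measure by analytic continuation along families of resonant tori. We verify the hypotheses for the planar case in Section~3 and for the spatial case in Section~4. Apart from classical results, the only input is the splitting formula of \cite{GMS16}. Two technical estimates are proved in the appendices.

\section{Determination of nonintegrability near tangencies}

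Let $H$ be a real-analytic Hamiltonian with two or three degrees of freedom. In the second case we assume that $H$ is invariant under the reflection $(z,p_z)\mapsto(-z,-p_z)$ of one pair of canonical variables. We call these variables \emph{vertical} and the subsystem $z=p_z=0$ \emph{planar}. In the first case ``planar'' refers to the whole system.

Let $\Sigma$ be a local cross-section of the planar flow with analytic coordinates $(\theta,I,c)$, where $c$ labels the energy levels and $\d I\wedge\d\theta$ is the invariant area form on each level. Let $f_n$, $n\in\Nset$, be branches of the first return map to $\Sigma$; we suppress their dependence on $c$. We make two assumptions.

\begin{enumerate}
\item[\bf(A1)]
There are holomorphic functions $A_n,B_n$ on a fixed polydisc $|\theta|,|\theta'|,|c|<2\rho$, real at real points, such that
\[
f_n(\theta,A_n(\theta,\theta',c))=(\theta',B_n(\theta,\theta',c))
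\]
at real points. As $n\to\infty$, they converge uniformly to functions of the form $A(\theta,c)$ and $B(\theta',c)$, respectively.
\item[\bf(A2)]
The function $\Delta(\theta,c)=B(\theta,c)-A(\theta,c)$ satisfies $\Delta=\Delta_\theta=0$ and $\Delta_{\theta\theta}\Delta_c\neq0$ at the origin.
\end{enumerate}

The curves $I=A$ and $I=B$ play the roles of stable and unstable manifolds. The orbits described by (A1) correspond to the solutions of
\begin{equation}
G_n(\theta_{i-1},\theta_i,\theta_{i+1},c):=B_n(\theta_{i-1},\theta_i,c)-A_n(\theta_i,\theta_{i+1},c)=0,
\label{eqn:rec}
\end{equation}
and $G_n\to\Delta(\theta_i,c)$. In particular, for large $n$ the fixed points near the origin form an analytic curve $\mathscr{F}_n$, parametrized by $\theta$ in an interval independent of $n$. For three degrees of freedom, let $\tau_n(\theta)$ be the trace of the vertical $2\times2$ block of the monodromy matrix of the corresponding periodic orbit. We then assume the following as well.

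\begin{enumerate}
\item[\bf(A3)]
The functions $\tau_n$ extend holomorphically to a fixed disc about $0$, and a subsequence converges there to a nonconstant function $\tau_\infty$ with $|\tau_\infty(0)|<2$.
\end{enumerate}

\begin{thm}
\label{thm:tool}
Suppose that {\rm(A1)} and {\rm(A2)} hold. If $H$ has two degrees of freedom, then statement {\rm(i)} of Theorem~$\ref{thm:main}$ holds for $H$. If $H$ has three degrees of freedom and {\rm(A3)} holds, then statement {\rm(ii)} holds for $H$.
\end{thm}

Several ingredients of the proof are known. That return maps near a tangency can be rescaled to the H\'enon map is classical; see \cite{MR97,DGG15} for the area-preserving case. Finiteness of the set of periodic points is a basic property of complex H\'enon and H\'enon-like maps \cite{FM89,D04}. The use of resonant terms of a polynomial map to study its normal form goes back to Moser \cite{M60}. Analytic continuation of tori filled with periodic orbits is used, with respect to an external parameter, in \cite{AMS23,FS24}. Here the system is fixed, and the parameter is the vertical amplitude.

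\begin{lem}
\label{lem:fin}
After decreasing $\rho$, there is $\rho'>0$ with the following property. For all large $n$, all $|c|\le\rho'$ and all $N\in\Nset$, Eq.~\eqref{eqn:rec} has only finitely many complex $N$-periodic solutions with $|\theta_i|\le\rho$ for all $i$.
\end{lem}

\begin{proof}
Choose $\rho,\rho'$ so that $\Delta\ne0$ for $|\theta|=\rho$ and $|c|\le\rho'$. For large $n$ we then have $G_n\neq0$ whenever $|\theta_i|=\rho$ and $|\theta_{i\pm1}|\le\rho$. Hence the solutions in question form a compact analytic subset of the open polydisc of radius $\rho$ in $\Cset^N$. Such a set is finite.
\end{proof}

\begin{lem}
\label{lem:henon}
Fix $q\ge3$ and let $\lambda=e^{2\pi i/q}$. For large $n$ there is a point $P_{n,q}\in\mathscr{F}_n$ with multipliers $\lambda^{\pm1}$, whose coordinates $(\theta,c)$ tend to $0$ as $n\to\infty$, such that:
\begin{enumerate}
\item[\rm(a)]
near $P_{n,q}$ the energy $c$ is a coordinate on $\mathscr{F}_n$, and the trace of $\D f_n$ has nonzero derivative with respect to it;
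\item[\rm(b)]
there is no immersed holomorphic curve $\gamma(\zeta)$ with $\gamma(0)=P_{n,q}$ and $f_n(\gamma(\zeta))=\gamma(\lambda^{\pm1}\zeta)+O(\zeta^q)$.
\end{enumerate}
Moreover, $\mathscr{F}_n$ contains points with trace greater than $2$ whose coordinates $(\theta,c)$ tend to $0$.
\end{lem}

\begin{proof}
Since $f_n$ is an area-preserving local diffeomorphism, $\partial_{\theta'}A_n=-\partial_\theta B_n\neq0$ at real points. By (A2), the function $G_n(\theta,\theta,\theta,c)$ vanishes together with its $\theta$-derivative at a real point $(\bar\theta_n,\bar c_n)\to0$. Let $\beta_n=\partial_{\theta'}A_n(\bar\theta_n,\bar\theta_n,\bar c_n)$, so that $0\ne\beta_n\to0$. At that point the derivatives of $G_n$ with respect to its first three arguments are $-\beta_n$, $2\beta_n$ and $-\beta_n$. Put $\kappa=\frac12\Delta_{\theta\theta}(0)$ and
\[
\theta_i=\bar\theta_n+\beta_nu_i/\kappa,\qquad c=\bar c_n+\beta_n^2a/(\kappa\Delta_c(0)).
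\]
By Taylor's formula, $\kappa\beta_n^{-2}G_n$ converges locally uniformly on $\Cset^4$, and the limit of \eqref{eqn:rec} is the H\'enon recurrence
\[
u_{i+1}-2u_i+u_{i-1}=u_i^2+a.
\]
Its fixed points satisfy $a=-u^2$ and have trace $2+2u$. This gives the points $P_{n,q}$, near $u=\cos(2\pi/q)-1$, as well as (a) and the last assertion.

A curve as in (b) would give, after rescaling $\zeta$, a series $X(\zeta)=u+\sum_{k\ge1}\alpha_k\zeta^k$ with $\alpha_1=1$ such that $X(\lambda^{\mp1}\zeta),X(\zeta),X(\lambda^{\pm1}\zeta)$ satisfy the rescaled recurrence modulo $\zeta^q$. For the H\'enon recurrence this means
\[
2\Bigl(\cos\frac{2\pi k}{q}-\cos\frac{2\pi}{q}\Bigr)\alpha_k=\sum_{i=1}^{k-1}\alpha_i\alpha_{k-i},\qquad 2\le k\le q-1.
\]
The factor on the left is negative for $2\le k\le q-2$, so $(-1)^{k-1}\alpha_k>0$ for these $k$ by induction. For $k=q-1$ the left side is zero, while the terms on the right are nonzero and have the same sign. For $f_n$ the left sides are the same, and the right sides are polynomials in $\alpha_1,\dots,\alpha_{k-1}$ that converge to those above. So the last equation also fails for large $n$.
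\end{proof}

Consider the family of periodic orbits through the points of $\mathscr{F}_n$ near $P_{n,q}$. For three degrees of freedom they are vertically elliptic by (A3), where from now on $n$ belongs to the subsequence. Isoenergetic reduction and Floquet theory (see, e.g., \cite{MO17}) give analytic coordinates $(z_1,z_2,t,c)$ near this family, with $z_i\in\Rset^2$ and $t\in\Rset/2\pi\Zset$, in which the orbits are those of a time-periodic Hamiltonian
\[
K=a_0(c)J_1+b_0(c)J_2+O(|z|^3),\qquad J_i=\tfrac12|z_i|^2.
\]
The reduction is made equivariantly, so $K$ is even in the vertical variable $z_2$. For two degrees of freedom $z_2$ is absent. We write $\xi_i,\bar\xi_i$ for complex coordinates with $J_i=\xi_i\bar\xi_i$, and $\varphi_i$ for the angles conjugate to $J_i$. At nonresonant values of $c$ the Birkhoff normal form $h(J,c)$ is defined to any order, and we put
\[
\omega_1=\partial_{J_1}h|_{J_2=0}=\sum_i a_i(c)J_1^i,\qquad
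\omega_2=\partial_{J_2}h|_{J_2=0}=\sum_i b_i(c)J_1^i.
\]

\begin{lem}
\label{lem:nf}
For two degrees of freedom, $q=3$ and large $n$, we have $a_1\not\equiv0$. For three degrees of freedom one can choose $q$, $n$ and $c_0$ so that $1,a_0(c_0),b_0(c_0)$ are rationally independent and
\begin{equation}
\det\frac{\partial(\omega_1,\omega_2)}{\partial(J_1,c)}\bigg|_{c=c_0}=D_0J_1^j+O(J_1^{j+1})
\label{eqn:nd}
\end{equation}
for some $j\ge0$ and $D_0\neq0$.
\end{lem}

\begin{proof}
For three degrees of freedom we first choose $q$. Write $\tau_\infty(0)=2\cos2\pi\beta$, so that $2\beta\notin\Zset$. Then $2q\beta\notin\Zset$ for infinitely many $q$. By Hurwitz's theorem the number of zeros of $\tau_n'$ near $0$ is bounded independently of $n$, while the points $P_{n,q}$ are distinct for distinct $q$. Hence we can choose $q$ and a large $n$ such that, at the energy $c_q$ of $P_{n,q}$,
\begin{equation}
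2q\,b_0(c_q)\notin\Zset,\qquad b_0'(c_q)\neq0.
\label{eqn:b0}
\end{equation}

In both cases we may assume $a_0(c_q)=\pm1/q$, and we have $a_0'(c_q)\ne0$ by Lemma~\ref{lem:henon}(a). We work modulo $O(|z_2|^4)$ and up to degree $2q$. Remove, analytically in $c$, all monomials that are nonresonant at $c_q$. By \eqref{eqn:b0} the result is $h^\flat(J,c)+R$, where $R$ depends on $z_2$ only through $J_2$ and consists of nonzero harmonics of $q\varphi_1\mp t$. In particular $R$ has degree at least $q$ in $z_1$. At $J_2=0$ its part of degree $q$ is $2\operatorname{Re}(C(c)e^{i(q\varphi_1\mp t)})J_1^{q/2}$. If $C(c_q)$ were zero, the complex line $\bar\xi_1=0$ in the plane $z_2=0$ would contradict Lemma~\ref{lem:henon}(b). So $C(c_q)\ne0$.

For $c\neq c_q$ we complete the normalization by removing $R$. The resulting corrections to $h^\flat$ are at least quadratic in $R$, and therefore have degree at least $2q-2$ in $z_1$. At $J_2=0$ the correction of this degree is
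\[
-\frac{q|C(c)|^2}{a_0(c)-a_0(c_q)}J_1^{q-1}.
\]
Consequently $a_0,\dots,a_{q-3}$ and $b_0,\dots,b_{q-2}$ are analytic at $c_q$, while $a_{q-2}$ has a pole there. For $q=3$ this proves the first assertion.

For the second, write $b_0=g(a_0)$ near $c_q$. Then $g'\neq0$ by \eqref{eqn:b0}. The series $w=\omega_2-g(\omega_1)=\sum_{i\ge1}w_i(c)J_1^i$ is not zero, because $w_{q-2}$ differs from $-g'(a_0)a_{q-2}$ by a function analytic at $c_q$. If $w_{j+1}$ is its first nonzero coefficient, then
\[
\det\frac{\partial(\omega_1,\omega_2)}{\partial(J_1,c)}=\det\frac{\partial(\omega_1,w)}{\partial(J_1,c)}=-(j+1)a_0'w_{j+1}J_1^j+O(J_1^{j+1}).
\]
It remains to see that the resonant values of $c$ are countable. Otherwise $k_1a_0+k_2b_0$ is constant for some integers $k_1,k_2$, not both zero, and $k_1\ne0$ since $b_0'\neq0$. As $|\tau_n|<2$ on a fixed interval about $0$, the function $b_0$ continues real-analytically along $\mathscr{F}_n$ over that interval. Then so does $a_0$, and the planar trace $2\cos2\pi a_0$ never exceeds $2$ there. This contradicts Lemma~\ref{lem:henon}.
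\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:tool}$ for two degrees of freedom]
By Lemma~\ref{lem:nf} there is an interval of energies on which the fixed point is elliptic, has no resonance of order at most four, and has $a_1\neq0$. Fix such an energy. By the KAM theorem \cite{M73,Po82}, every neighborhood of the fixed point contains a Cantor family of invariant circles of positive total area. The map is conjugate to an irrational rotation on each circle, different circles have different rotation numbers, and each circle is a limit of others. Their orbits under the flow are the required tori.

Let $F$ be a $C^1$ first integral near one of these circles, $\Gamma$. Then $F$ is constant on $\Gamma$, and the zero set of $\d F$ on $\Gamma$ is closed and invariant. Suppose that this set is not all of $\Gamma$. Then it is empty, and an annulus around $\Gamma$ is foliated by invariant circles $F=\mathrm{const}$. The rotation number depends continuously on the leaf. It is not constant, since nearby KAM circles are leaves, so it is rational on some leaf. On this leaf $f_n$ preserves the measure $\d\ell/|\nabla F|$, where $\d\ell$ is arc length. This measure has full support, so every point of the leaf is periodic, with a common period. This contradicts Lemma~\ref{lem:fin}.
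\end{proof}

For three degrees of freedom we need KAM approximations that remain analytic down to the plane $z_2=0$. Take $c_0$ and $j$ from Lemma~\ref{lem:nf}, and normalize $K$ to $h_0(J,c)+O(|z|^M)$ with $M=1000(2j+3)+1$. Write $x=(J_1,J_2,c)$. For small $\eta>0$ put
\[
\delta=\eta^{2j+3},\qquad r_\nu=\delta^{10(3/2)^\nu},\qquad x_0=(\eta^2/4,0,c_0),
\]
and let $Q\subset\Rset^3$ be the closed ball of radius $\delta$ about $x_0$. Let $\O$ be the set of $\omega\in\Rset^2$ with $|\omega-\partial_Jh_0(x_0)|\le\delta^2$ and
\[
|k\cdot\omega+l|\ge\delta^3|k|^{-3}\qquad\text{for all }k\in\Zset^2\setminus\{0\},\ l\in\Zset.
\]
The excluded strips have total area $O(\delta^5)$ in this disc, so the compact set $\O$ has positive area. The following lemma is proved in Appendix~A.

\begin{lem}
\label{lem:kam}
For small $\eta$ there are numbers $\sigma_\nu\downarrow\sigma_\infty>0$, $C^1$ maps $\omega^\nu:Q\to\Rset^2$ and changes of variables $\Phi_\nu$, $\nu\ge0$, with the following properties.
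\begin{enumerate}
\item[\rm(a)]
We have $\omega^0=\partial_Jh_0$ and $\|\omega^{\nu+1}-\omega^\nu\|_{C^1}\le r_\nu^{90}$. For $0\le\nu\le\infty$ the map $\Xi_\nu=(\omega^\nu,J_2)$ is a diffeomorphism of $Q$ onto a set containing the ball of radius $3\delta^2$ about $\Xi_0(x_0)$, and $\|\D\Xi_\nu^{-1}\|\le1/\delta$.
\item[\rm(b)]
Let $E_\nu=\{x\in Q\mid\dist(\omega^\nu(x),\O)\le r_\nu\}$. The complex domains
\[
D_\nu=\{|\xi_i|,|\bar\xi_i|<\eta e^{\sigma_\nu},\ |\im t|<\sigma_\nu,\ \dist(x,E_\nu)<r_\nu\}
\]
decrease. The map $\Phi_\nu$ is holomorphic on $D_\nu$, real and injective at real points, and symplectic in $z$. It preserves $t$ and $c$ and commutes with $z_2\mapsto-z_2$. Moreover, $\Phi_0=\mathrm{id}$ and $\|\Phi_{\nu+1}-\Phi_\nu\|_{C^1(D_{\nu+1})}\le r_\nu^{80}$.
\item[\rm(c)]
The map $\Phi_\nu$ transforms $K$ into $h_\nu(x)+R_\nu$, where $|R_\nu|\le r_\nu^{100}$ on $D_\nu$. The second derivatives of $h_\nu$ are bounded uniformly in $\nu$, and $\partial_Jh_\nu=\omega^\nu$ on $Q$ near $E_\nu$.
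\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~$\ref{thm:tool}$ for three degrees of freedom]
For $\omega\in\O$ and $0<s\le\delta$, the point $x(\omega,s)=\Xi_\infty^{-1}(\omega,s^2/2)$ belongs to every $E_\nu$. On the real torus $x=x(\omega,s)$, with angles $(\varphi_1,\varphi_2,t)$, the maps $\Phi_\nu$ converge together with their derivatives. The image under the limit is an invariant torus $\T(\omega,s)$, on which the flow is linear with frequencies $(\omega,1)$ and hence minimal. The tori with $\omega\in\O$ and $\delta/4\le s\le\delta/2$ fill a compact set. It has positive measure, being the image of a compact set of positive measure under a uniform limit of volume-preserving injections.

Fix one of these tori, $\T_*=\T(\omega,s_*)$, and write $x(s)=x(\omega,s)$. Suppose that $\d H,\d F_1,\d F_2$ are independent at one of its points. By minimality they are independent at all of its points. We derive a contradiction in four steps, working on the section $t=0$.

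\emph{Step 1. Local injectivity.}
Put $F=(F_1,F_2)$ and $F^\nu=F\circ\Phi_\nu$, as a function of $(\varphi,x)$. The limit $\mathscr{M}(\varphi)=\lim_\nu\D F^\nu(\varphi,x(s_*))$ exists and is continuous. It annihilates the $\varphi$-directions, because $F$ is constant on $\T_*$. So its $2\times2$ block in the $J$-directions is invertible. By Lemma~\ref{lem:kam}(b) and the continuity of $\D F$, there is a neighborhood $\mathscr{N}$ of $x(s_*)$ such that, for all large $\nu$, $\D F^\nu(\varphi,x)$ is as close to $\mathscr{M}(\varphi)$ as we wish at the real points of $D_\nu$ with $x\in\mathscr{N}$. Therefore $J\mapsto F^\nu(\varphi,J,c)$ is an injective immersion on each convex subset of this region.

For the same reason the derivative of $(F^\nu,c)$ along the $C^1$ curve $x(s)$ is close to a fixed nonzero vector for $s$ near $s_*$. Fix a small $s'>0$. Then the value of $(F,c)$ on each of the tori $\T(\omega,s_*\pm s')$ differs from its value on $\T_*$. After adding suitable multiples of $F_1$ and $c$ to $F_2$, we may assume that this is true of $F_2$ alone. Choose a smooth function $\psi\ge0$ that equals $1$ near $F_2(\T_*)$ and vanishes near $F_2(\T(\omega,s_*\pm s'))$.

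\emph{Step 2. A manifold of periodic points.}
Fix a large $\nu$, use the coordinates given by $\Phi_\nu$, and put $r=r_\nu$. Choose $N=\lceil r^{-2}\rceil$ and $p\in\Zset^2$ with $|p/N-\omega|\le r^2$. Write $y=(J_1,c)$, and use polar coordinates $(s,\varphi_2)$ for $z_2$, where $J_2=s^2/2$ and $s$ may have either sign. Since $R_\nu$ is even in $z_2$, the equations of motion are analytic in these coordinates, also at $s=0$, and are invariant under $s\mapsto-s$. By Cauchy's estimates they have the form
\[
\dot J_1=O(r^{96}),\qquad\dot s=s\,O(r^{96}),\qquad\dot\varphi=\partial_Jh_\nu(x)+O(r^{96}).
\]
For $|s|<\delta$ let $y^0(s)$ be the $y$-component of $\Xi_\nu^{-1}(p/N,s^2/2)\in E_\nu$. Take real initial values $\varphi,s$ and a complex initial value $y$ with $|y-y^0(s)|\le r^4$. For $0\le t\le2\pi N$ we have $\im\varphi(t)=O(r^2)$, and $J_1$ and $s$ change by $O(r^{90})$, so the solution stays in $D_\nu$. Moreover,
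\[
\frac{\varphi(2\pi N)-\varphi-2\pi p}{2\pi N}=\partial_Jh_\nu(y,s^2/2)-\frac pN+O(r^{90}).
\]
By Lemma~\ref{lem:kam}(a) and the contraction principle, the right side has a unique zero $y=Y(\varphi,s)$ with $|Y-y^0(s)|\le r^4/2$, and this zero is nondegenerate. The function $Y=(Y_1,Y_2)$ is real-analytic on $\Tset^2\times(-\delta,\delta)$ and even in $s$. Its graph $\Z$ is a connected three-dimensional manifold.

Let $f$ be the period map. A point of $\Z$ and its image under $f^N$ have the same $\varphi$ and $c$. If $|s-s_*|\le s'$, then the orbit between them stays close to $\T(\omega,s)$, so they also have the same value of $F$. By Step~1 they coincide. The displacements of $J_1$ and $s$ under $f^N$ are analytic functions on $\Z$, so they vanish identically. Thus \emph{every point of $\Z$ is fixed by $f^N$}.

\emph{Step 3. Isotropy.}
Let $\Lambda=\d J_1\wedge\d\varphi_1+s\,\d s\wedge\d\varphi_2$ be the symplectic form. We claim that
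\begin{equation}
\d c\wedge\Lambda=0\quad\text{on }\Z.
\label{eqn:iso}
\end{equation}
We may assume that $c$ is not constant on $\Z$. Let $X_1,X_2$ be the Hamiltonian vector fields of $F_1^\nu,F_2^\nu$ on the slices $c=\mathrm{const}$. They are continuous and independent on the part $|s-s_*|\le s'$ of $\Z$. At a fixed point of the symplectic map $f^N$, invariance of $F_i^\nu$ gives $\D f^NX_i=X_i$. So $X_i$ annihilates the differential of $\varphi(2\pi N)-\varphi$, which means that it is tangent to $\Z$.

Let $\mathscr{L}$ be a regular level surface of $c$ in the part $|s-s_*|<s'$ of $\Z$, oriented by the frame $(X_1,X_2)$. For large $\nu$ the function $\psi(F_2^\nu)$ vanishes on $\Z$ near $s=s_*\pm s'$, so it has compact support in $\mathscr{L}$. Stokes' theorem gives
\[
\int_{\mathscr{L}}\psi(F_2^\nu)\,\d F_1^\nu\wedge\d F_2^\nu=\int_{\mathscr{L}}\d\bigl(F_1^\nu\psi(F_2^\nu)\bigr)\wedge\d F_2^\nu=0;
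\]
this holds for $C^1$ functions by approximation. On the other hand,
\[
(\d F_1^\nu\wedge\d F_2^\nu)(X_1,X_2)=\Lambda(X_1,X_2)^2\ge0.
\]
Hence $\Lambda$ vanishes on $\mathscr{L}$ near $s=s_*$, where $\psi(F_2^\nu)=1$. The regular levels are dense in $\Z$, so \eqref{eqn:iso} holds on an open set. By analyticity it holds everywhere.

\emph{Step 4. Restriction to the plane.}
At $s=0$, the points $(\varphi_1,J_1,c)=(\varphi_1,Y(\varphi,0))$ are $N$-periodic points of the planar return map, and their orbits stay near the fixed point. By Lemma~\ref{lem:fin} there are only finitely many of them for each $c$. A continuous function on a surface always has an infinite level set. So the map $\varphi\mapsto(\varphi_1,Y(\varphi,0))$ nowhere has rank two, that is, $\partial_{\varphi_2}Y=0$ at $s=0$. Since $Y$ is even in $s$, also $\partial_sY=0$ at $s=0$. Written out, \eqref{eqn:iso} is
\[
s\,\partial_{\varphi_1}Y_2=\partial_{\varphi_2}Y_2\,\partial_sY_1-\partial_sY_2\,\partial_{\varphi_2}Y_1.
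\]
The right side is $O(s^2)$, so $\partial_{\varphi_1}Y_2=0$ at $s=0$. Thus $c=Y_2(\varphi,0)$ is constant, and we have found a whole circle of planar $N$-periodic points on one energy level. This contradicts Lemma~\ref{lem:fin}.
\end{proof}

\begin{rmk}
\label{rmk:hyp}
Assumptions (A1) and (A2) hold whenever a hyperbolic periodic orbit of the planar system has a quadratic homoclinic tangency that is unfolded generically by the energy. In Moser's analytic normal form \cite{M56} the local map is $(\xi,\eta)\mapsto(\lambda(\xi\eta)\xi,\eta/\lambda(\xi\eta))$ with $|\lambda(0)|>1$. An orbit segment with $\eta_0=\alpha$ and $\xi_n=\alpha'$ is determined by the equation $p=\alpha\alpha'\lambda(p)^{-n}$ for $p=\xi\eta$. For large $n$ and small complex $\alpha,\alpha'$ this equation has a unique small solution, which is holomorphic in $(\alpha,\alpha',c)$, and $\xi_0,\eta_n\to0$ uniformly. Composing with the fixed map along the homoclinic orbit, and choosing coordinates in which the common tangent is transverse to the $I$-axis, we obtain (A1) and (A2).
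\end{rmk}

\section{Planar Case}

We now verify (A1) and (A2) for \eqref{eqn:pp}, with parabolic infinity in the role of the saddle. Tangencies of its invariant manifolds were constructed by Garrido, Mart\'in and Paradela \cite{GMP24} as $\mu$ varies, together with the H\'enon limit, and by Gorodetski and Kaloshin \cite{GK26} also for each fixed $\mu$ as the energy varies. Like the latter, we find the tangency by comparing the splitting with an image of a symmetry curve. We give a direct construction, because we need complex estimates and, in Section~4, a long arc of periodic orbits.

We may assume that $\mu\le\frac12$, since a rotation through $\pi$ interchanges the primaries. Let $0<\epsilon\ll1$ and $\Omega=\epsilon^{-3}$. Put $(x,y)=\epsilon^{-2}r(\cos\phi,\sin\phi)$, write the radial and angular momenta as $\epsilon p_r$ and $\epsilon^{-1}L$, and measure time in units of $\Omega$. The Hamiltonian becomes
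\[
\epsilon^{-2}H_2=E-\Omega L+V,\qquad
E=\frac12\Bigl(p_r^2+\frac{L^2}{r^2}\Bigr)-\frac1r,\qquad
V=\frac1r-\frac{m_1}{r_1}-\frac{m_2}{r_2}.
\]
Here $m_1=\mu$, $m_2=1-\mu$, and $r_1,r_2$ are the distances to the primaries, whose abscissas are $\ell_1=\epsilon^2(1-\mu)$ and $\ell_2=-\epsilon^2\mu$. Since $m_1\ell_1+m_2\ell_2=0$,
\begin{equation}
V=-\mu(1-\mu)\epsilon^4\,\frac{1+3\cos2\phi}{4r^3}+O(\epsilon^6r^{-4}).
\label{eqn:V}
\end{equation}
We work on the levels $E-\Omega L+V=-\Omega c$, that is, $H_2=-c/\epsilon$, with $c$ in a small fixed complex neighborhood of $[1,2]$. Constants, and the estimates $O$ and $o$ as $\epsilon\to0$, depend only on $\mu$.

Let $u$ be the time since pericenter and $f$ the true anomaly of the osculating Kepler orbit, and let $\varpi=\phi-f$. The elements $(u,E,\varpi,L)$ are canonical, with one-form $E\,\d u+L\,\d\varpi$. Let $T(E)=\pi(-2E)^{-3/2}$ be half the Kepler period, with $T(0)=\infty$, and write $\langle u\rangle=1+|u|$. Put
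\[
I=\Omega(L-c),\qquad\theta=\varpi+\Omega u.
\]
The energy equation reads $E+V=I$. By \eqref{eqn:V} and Appendix~B we can solve it in the form $E=I-W(u,\varpi,I,c)$, where for some $\kappa>0$ the following holds. For all small $E_0\le0$ and all real $|u_0|\le T(E_0)$, the function $W$ is holomorphic and satisfies $|W|\le C\epsilon^4\langle u_0\rangle^{-2}$ on
\begin{equation}
|u-u_0|<\kappa,\qquad|I-E_0|<\kappa\langle u_0\rangle^{-2/3},\qquad|\im\varpi|<100.
\label{eqn:dom}
\end{equation}
Up to an exact form, $\Omega(E\,\d u+L\,\d\varpi)$ equals $I\,\d\theta-\Omega W\d u$. So with $u$ as the independent variable the equations of motion are
\begin{equation}
\frac{\d\theta}{\d u}=\mathscr{H}_I,\qquad\frac{\d I}{\d u}=-\mathscr{H}_\theta,\qquad
\mathscr{H}=\Omega W(u,\theta-\Omega u,I,c).
\label{eqn:red}
\end{equation}
After slightly shrinking \eqref{eqn:dom}, Cauchy's estimates give
\begin{equation}
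|\partial_\theta^a\partial_I^b\mathscr{H}|\le C\epsilon\langle u\rangle^{-2+2b/3}\quad(a+b\le2),\qquad
\frac{\d E}{\d u}=-W_u=O(\epsilon^4\langle u\rangle^{-2}).
\label{eqn:est}
\end{equation}
The system is reversible under $(u,\theta,I)\mapsto(-u,-\theta,I)$. We use the pericenter section $u=0$, on which the reversal is $\mathscr{R}(\theta,I)=(-\theta,I)$.

We first describe the orbits that escape parabolically. By \eqref{eqn:est}, the equations
\begin{equation}
\theta(u)=\alpha-\int_u^\infty\mathscr{H}_I\,\d u',\qquad I(u)=\int_u^\infty\mathscr{H}_\theta\,\d u'
\label{eqn:par}
\end{equation}
define a contraction, with constant $O(\epsilon)$, in the norm $\sup(|\theta-\alpha|+\langle u\rangle|I|)$. Their solution is holomorphic in $(\alpha,c)$ for $|\im\alpha|<50$. It satisfies $\theta=\alpha+O(\epsilon)$, $I=O(\epsilon\langle u\rangle^{-1})$ and $E=O(\epsilon^4)$. These orbits form the stable manifold $W^s$ of infinity \cite{McG73}, and their reversals form the unstable manifold $W^u$. Let $Z^s(\alpha)$ be the value of the solution at $u=0$, and let $Z^u(\alpha)=\mathscr{R}Z^s(-\alpha)$. The curves $Z^s$ and $Z^u$ are graphs $I=I^s(\theta,c)$ and $I=I^u(\theta,c)$.

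Next we describe the passages from one pericenter to the next. Let $T_n=2\pi n/\Omega$ be large, and define $E_n<0$ by $T(E_n)=T_n$. For complex $|\alpha|,|\alpha'|<20$ consider the apocenter determined by
\[
\Omega T(E)=2\pi n+\tfrac12(\alpha-\alpha'),\qquad\varpi=\tfrac12(\alpha+\alpha').
\]
Modulo $2\pi$, it has $\theta=\alpha$ if we assign to it $u=T(E)$, and $\theta=\alpha'$ if we assign to it $u=-T(E)$. In the first chart we solve \eqref{eqn:red} from $T(E)$ to $T_n$ along a segment, and then to $0$ along the real axis. By \eqref{eqn:est} the solution stays in \eqref{eqn:dom}, and
\begin{equation}
|\theta(u)-\alpha|\le C\epsilon\langle u\rangle^{-1/3},\qquad|I(u)-E_n|\le C\epsilon\langle u\rangle^{-1}.
\label{eqn:ell}
\end{equation}
Let $Z_n^+(\alpha,\alpha')$ be its value at $u=0$. Solving forward in the second chart gives $Z_n^-(\alpha,\alpha')$ in the same way. These maps are holomorphic, also in $c$. For real data $Z_n^+\mapsto Z_n^-$ is a branch $\Pi_n$ of the return map to the pericenter section. When $\alpha'=-\alpha$, the apocenter is fixed by the reversal, so that $Z_n^-=\mathscr{R}Z_n^+$. Over $|\theta|\le10$ the curve $Z_n^+(\alpha,-\alpha)$ is a graph $I=I_n(\theta,c)$, and
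\begin{equation}
\Pi_n=\mathscr{R}\quad\text{on the graph of }I_n.
\label{eqn:sym}
\end{equation}

\begin{lem}
\label{lem:pass}
For fixed $\epsilon$ we have $Z_n^+\to Z^s(\alpha)$ and $Z_n^-\to Z^u(\alpha')$ locally uniformly as $n\to\infty$. Moreover, $I_n=I^s+E_n(1+O(\epsilon))$, uniformly in $n$.
\end{lem}

\begin{proof}
By \eqref{eqn:ell}, every limit of the solutions defining $Z_n^+$ satisfies \eqref{eqn:par}. The first assertion follows from uniqueness, Montel's theorem and reversibility.

For the second, compare on $[0,T_n]$ the solution through $(\theta,I_n)$ with the solution through $(\theta,I^s)$. Let $(\tilde\theta,\tilde I)$ be their difference and $\|\tilde I\|$ the supremum of $|\tilde I|$. Since $\tilde\theta(0)=0$, Gronwall's inequality and \eqref{eqn:est} give $|\tilde\theta(u)|\le C\epsilon\langle u\rangle^{1/3}\|\tilde I\|$. Hence
\[
|\tilde I(u)-\tilde I(T_n)|\le C\epsilon\int_0^\infty\bigl(\langle u\rangle^{-5/3}+\langle u\rangle^{-4/3}\bigr)\d u\,\|\tilde I\|\le C\epsilon\|\tilde I\|.
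\]
Finally, $\tilde I(T_n)=E_n+O(\epsilon/T_n)=E_n(1+O(\epsilon))$.
\end{proof}

We now quote the result of Guardia, Mart\'in and Seara \cite[Theorem~2.1]{GMS16}. Let $k=1$ if $\mu<\frac12$ and $k=2$ if $\mu=\frac12$. Consider the level $H_2=-G$, and scale lengths by $G^2$ and velocities by $G^{-1}$. Fix a point of the Kepler parabola of unit angular momentum, reached at time $v^*>0$ after pericenter, with radius $r^*$, true anomaly $f^*$ and radial velocity $y^*$. Then at radius $r^*$ and angle $\phi$ the outward radial velocities on $W^s$ and $W^u$ differ by
\begin{equation}
\pm\frac{C_\mu}{y^*}G^{2k-1/2}e^{-kG^3/3}\Bigl(\sin k(\phi-f^*+G^3v^*)+O(G^{-1/2})\Bigr)
\label{eqn:gms}
\end{equation}
as $G\to\infty$, uniformly in $\phi$, where $C_\mu>0$ and the sign is fixed. We need this formula in a complex domain. Put
\[
\delta(c)=C_\mu c^{-2}(c/\epsilon)^{2k-1/2}e^{-k\Omega c^3/3}.
\]

\begin{lem}
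\label{lem:split}
With $\theta_0=\pm\pi/(2k)$,
\[
I^s(\theta,c)-I^u(\theta,c)=\delta(c)\bigl(\cos k(\theta-\theta_0)+o(1)\bigr)
\]
uniformly for complex $|\theta|\le10$ and complex $c$ within distance $2/\Omega$ of $[1,2]$.
\end{lem}

\begin{proof}
We use the familiar device of straightening the flow on the invariant manifold, as in \cite{GMS16}. Let $\mathscr{U}$ be a small fixed complex neighborhood of the interval $|u|\le27v^*$. For $u_0\in\mathscr{U}$ and $|\im\psi|<50$, solve \eqref{eqn:par} on the half-line $u_0+[0,\infty)$ with $\alpha=\psi+\Omega u_0$. Along this line $\im\varpi=\im\psi+O(\epsilon)$, so the contraction argument still applies. At $u=u_0$ we obtain holomorphic functions $\varpi-\psi=O(\epsilon)$ and $I=O(\epsilon)$ of $(u_0,\psi,c)$, which are $2\pi$-periodic in $\psi$. Thus $W^s$ is parametrized by $(u,\psi)$, and the flow on it is $\partial_u-\Omega\partial_\psi$. By reversibility, $W^u$ is the graph of a holomorphic function $\hat I^u(u,\varpi)=O(\epsilon)$ on $\mathscr{U}\times\{|\im\varpi|<40\}$.

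Let $D(u,\psi)$ be the restriction of $I-\hat I^u$ to $W^s$. Since the graph of $\hat I^u$ is invariant, \eqref{eqn:red} and \eqref{eqn:est} give
\begin{equation}
(\partial_u-\Omega\partial_\psi)D=aD,\qquad a=O(\epsilon),
\label{eqn:tr}
\end{equation}
with $a$ holomorphic and periodic in $\psi$. On a disc $|u|\le\kappa'$ we solve $(\partial_u-\Omega\partial_\psi)b=a$ by Fourier series in $\psi$:
\[
b_l(u)=\int_{-i\kappa'\operatorname{sgn}l}^ue^{il\Omega(u-u')}a_l(u')\,\d u'.
\]
The exponential has modulus at most one on the segment of integration, so $b=O(\epsilon)$ for $|\im\psi|<20$. Hence
\[
D=e^b\,\mathscr{C}(\psi+\Omega u,c),
\]
where $\mathscr{C}(\alpha,c)$ is $2\pi$-periodic in $\alpha$, and is holomorphic and bounded by $1$ for $|\im\alpha|<\kappa'\Omega$ and $c$ in a fixed complex neighborhood of $[1,2]$.

Now take real $\alpha$ and $c$, and apply \eqref{eqn:gms} with $G=c/\epsilon$. In our scaling the section is $r=c^2r^*$, and velocities are divided by $c$. On $W^s$ we have $E=O(\epsilon^4)$ and $L=c+O(\epsilon^7)$. So the orbit with parameter $\alpha$ meets the section at $u=c^3v^*+O(\epsilon^4)$, and there
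\[
\alpha=\phi-f^*+G^3v^*+O(\epsilon).
\]
At fixed $(r,\phi)$ on the energy level, the derivative of $I-\hat I^u$ with respect to $p_r$ is $p_r+O(\epsilon)=y^*/c+O(\epsilon)$. By \eqref{eqn:tr}, $D$ changes only by a factor $1+O(\epsilon)$ between $u=0$ and the section. Therefore
\[
\hat{\mathscr{C}}(\alpha,c):=\mathscr{C}(\alpha,c)/\delta(c)=\pm\sin k\alpha+o(1)\qquad\text{for real }\alpha,c.
\]

Thus $|\hat{\mathscr{C}}|\le2$ at real points, while $|\hat{\mathscr{C}}|\le e^{C\Omega}$ on the whole complex domain. The three-lines theorem in $\alpha$, followed by the two-constants theorem on half-discs in $c$, gives
\[
|\hat{\mathscr{C}}(\alpha,c)|\le2\exp\bigl(C(|\im\alpha|+\Omega|\im c|)\bigr)
\]
for $c$ in a smaller neighborhood of $[1,2]$. For any choice of $c_0=c_0(\epsilon)\in[1,2]$, the functions $\hat{\mathscr{C}}(\alpha,c_0+s/\Omega)$ are therefore locally bounded in $(\alpha,s)\in\Cset^2$. By Vitali's theorem they converge to $\pm\sin k\alpha$ locally uniformly. Since $\theta=\psi+O(\epsilon)$ at $u=0$, the lemma follows.
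\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}${\rm(i)}]
Choose $m=m(\epsilon)$ with $-E_m=\delta(2)(1+o(1))$. This is possible because $E_{m+1}/E_m\to1$. Lemmas~\ref{lem:pass} and \ref{lem:split} give
\begin{equation}
\Gamma(\theta,c):=\frac{I^u-I_m}{\delta(c)}=\frac{\delta(2)}{\delta(c)}(1+o(1))-\cos k(\theta-\theta_0)+o(1).
\label{eqn:Gamma}
\end{equation}
For $c=2+s/\Omega$ this converges to $e^{4ks}-\cos k(\theta-\theta_0)$, uniformly for complex $(\theta,s)$ near $(\theta_0,0)$. So for small $\epsilon$ there is a real point $(\theta_*,c_*)$ close to $(\theta_0,2)$ at which
\[
\Gamma=\Gamma_\theta=0,\qquad\Gamma_{\theta\theta}\Gamma_c\ne0.
\]
We fix such an $\epsilon$. At the point $w_*=(\theta_*,I^u(\theta_*,c_*))$, the manifold $W^u$ has a generically unfolded quadratic tangency with the graph of $I_m$.

By reversibility and \eqref{eqn:sym}, the map $\Pi_m^{-1}\mathscr{R}$ is an area-reversing involution near $w_*$ that fixes this graph pointwise. In suitable analytic coordinates, depending on $c$, it is therefore the reflection in the graph. It maps $W^u$ to $\Pi_m^{-1}W^s$. Hence $W^u$ and $\Pi_m^{-1}W^s$ also have a generically unfolded quadratic tangency at $w_*$, and both curves are graphs over $\theta$ there.

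Let $\Sigma$ be a small neighborhood of $(w_*,c_*)$ in the pericenter section. It is disjoint from $\mathscr{R}\Sigma$, so $f_n=\Pi_n\Pi_m$ is a branch of the first return map to $\Sigma$. Its graph is parametrized by
\[
(\alpha,\alpha')\mapsto\bigl(\Pi_m^{-1}Z_n^+(\alpha,\alpha'),\,Z_n^-(\alpha,\alpha')\bigr).
\]
By Lemma~\ref{lem:pass} this converges to $(\Pi_m^{-1}Z^s(\alpha),Z^u(\alpha'))$ on a fixed small complex polydisc. For large $n$ we can thus use the two $\theta$-components as parameters instead of $(\alpha,\alpha')$. After moving the origin to $(\theta_*,c_*)$ we obtain (A1), and the tangency is (A2). Theorem~\ref{thm:tool} completes the proof.
\end{proof}

\section{Spatial Case}

The Hamiltonian \eqref{eqn:sp} is invariant under $(z,p_z)\mapsto(-z,-p_z)$, and its planar subsystem is \eqref{eqn:pp}. So it remains to verify (A3). We follow the fixed points of $f_n$ from the tangency down to $c=1$ and compare the vertical traces at the two ends. We keep the notation of Section~3.

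The real zero set of $\Gamma$ contains a compact nonsingular analytic arc $\mathscr{A}$ that joins $(\theta_*,c_*)$ to a point with $c=1$. Indeed, for $c=2+s/\Omega$ with $s\ge-1$ it is close to the curve $e^{4ks}=\cos k(\theta-\theta_0)$, $0\le k(\theta-\theta_0)<\pi/2$. For $1\le c\le2-1/\Omega$ we have $\delta(2)/\delta(c)<\frac12$, and by \eqref{eqn:Gamma} the corresponding zero in $\theta$ is simple.

If $I_m(\theta,c)=I_n(-\theta,c)$, then by \eqref{eqn:sym} the point $(\theta,I_m)$ is fixed by $\Pi_n\Pi_m$. By Lemma~\ref{lem:pass}, $I_n(-\theta,c)\to I^u(\theta,c)$ uniformly on a complex neighborhood of $\mathscr{A}$. Let $\mathscr{V}$ be a small connected neighborhood of $\mathscr{A}$ in the complex curve $\Gamma=0$. The implicit function theorem gives holomorphic maps from $\mathscr{V}$ to the curves $I_m(\theta,c)=I_n(-\theta,c)$, which are real on $\mathscr{A}$ and converge to the inclusion. Near $(\theta_*,c_*)$ they parametrize $\mathscr{F}_n$. We regard the vertical trace $\tau_n$ as a function on $\mathscr{V}$.

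\begin{lem}
\label{lem:vert}
The functions $\tau_n$ are holomorphic on $\mathscr{V}$ and bounded uniformly in $n$. On $\mathscr{A}$ we have, uniformly for all large $n$,
\[
2-\tau_n=36\pi^2\Theta^2(1+o(1)),\qquad\Theta=\mu(1-\mu)\epsilon^4c^{-4}.
\]
\end{lem}

\begin{proof}
The vertical variational equation is $\ddot z=-(m_1r_1^{-3}+m_2r_2^{-3})z$. Put $w=z/r$ and $v=r^2\dot w/c$. Using the equation for $\ddot r$, we obtain
\begin{equation}
\dot w=\frac{c}{r^2}v,\qquad\dot v=-\frac1c\Bigl(\frac{L^2}{r^2}+S\Bigr)w,
\label{eqn:ve}
\end{equation}
where
\[
S=r\cos\phi\sum_{i=1}^2\frac{m_i\ell_i}{r_i^3}=\frac{3\mu(1-\mu)\epsilon^4\cos^2\phi}{r^3}+O(\epsilon^6r^{-4}).
\]
Along the complex paths that define $Z_n^\pm$ we have $\dot u=1+V_E=1+O(\epsilon^4)$. The coefficients of \eqref{eqn:ve} are $O(\langle u\rangle^{-4/3})$ by Appendix~B, and so they are integrable uniformly in $n$. This proves the first assertion.

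Now consider one real passage from pericenter to pericenter, with index at least $m$. Since $E_m$ is exponentially small, \eqref{eqn:est} gives $E=O(\epsilon^4)$ and $L=c+O(\epsilon^7)$. As $\epsilon\to0$, the functions $r$ and $f$ converge on bounded $u$-intervals to those of the parabola with angular momentum $c$. Also $\phi=f-\Omega u+\mathrm{const}+o(1)$ on each half of the passage. By the Riemann--Lebesgue lemma and the integrable bounds above, terms containing $e^{\pm2i\phi}$ therefore contribute only $o(\epsilon^4)$ to the integrals below.

We use the inertial longitude $\lambda=\phi+\Omega t$ as the independent variable, so that $\dot\lambda=L/r^2$. Hamilton's equation for $\varpi$ gives $\dot\lambda=\dot f+V_L$, where $V_L=O(\epsilon^4\langle u\rangle^{-2})$ is the derivative at fixed $(u,E,\varpi)$. On a parabola $\int r^{-3}\d u=2\pi L^{-3}$. So by \eqref{eqn:V} the total increase of $\lambda$ during the passage is
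\[
2\pi-\frac{\mu(1-\mu)\epsilon^4}{4}\,\frac{\partial}{\partial L}\frac{2\pi}{L^3}\bigg|_{L=c}+o(\epsilon^4)=2\pi+\tfrac32\pi\Theta+o(\epsilon^4).
\]
Since $1/r=(1+\cos f)/c^2+o(1)$, Eq.~\eqref{eqn:ve} becomes
\[
\frac{\d}{\d\lambda}\begin{pmatrix}w\\v\end{pmatrix}
=\Bigl(\mathbb{J}+\tfrac12b\,\mathbb{J}-\tfrac12b\begin{pmatrix}0&1\\1&0\end{pmatrix}+o(\epsilon^4)\Bigr)\begin{pmatrix}w\\v\end{pmatrix},\qquad
\mathbb{J}=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
with $b=3\Theta(1+\cos f)\cos^2\phi$. We apply variation of constants about $e^{\lambda\mathbb{J}}$, replacing $\cos^2\phi$ by $\frac12$ and using $\lambda=f+\mathrm{const}+o(1)$. The term $\frac12b\,\mathbb{J}$ contributes $\frac32\pi\Theta\,\mathbb{J}$. The symmetric term contributes $o(\epsilon^4)$, because $\int_0^{2\pi}(1+\cos f)e^{2if}\d f=0$. Hence the transfer matrix of one passage is $\mathrm{id}+3\pi\Theta\,\mathbb{J}+o(\epsilon^4)$.

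Our periodic orbits consist of two passages, so their vertical monodromy matrix is $\mathscr{M}=\mathrm{id}+6\pi\Theta\,\mathbb{J}+o(\epsilon^4)$. Since $\det\mathscr{M}=1$, we have $2-\tau_n=\det(\mathscr{M}-\mathrm{id})$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}${\rm(ii)}]
Take $\epsilon$ small enough for Section~3 and Lemma~\ref{lem:vert}. By Montel's theorem a subsequence of $\tau_n$ converges on $\mathscr{V}$ to a holomorphic function $\tau_\infty$, and $0<2-\tau_\infty\ll1$ on $\mathscr{A}$. The values of $2-\tau_\infty$ at the two ends of $\mathscr{A}$ have a ratio close to $2^8$. Since $\mathscr{V}$ is connected, $\tau_\infty$ is not constant near $(\theta_*,c_*)$. Thus (A3) holds, and Theorem~\ref{thm:tool} applies.
\end{proof}

\begin{rmk}
Since $\epsilon$ can be taken arbitrarily small, tori as in Theorem~\ref{thm:main} exist at arbitrarily large distances from the primaries. Two questions are left open. We have not excluded smooth first integrals that are independent only on an open dense set, whose complement would have to contain our tori. In the spatial case we have excluded two additional $C^1$ first integrals, but not a single one.
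\end{rmk}

\appendix

\section{The KAM Iteration}

We prove Lemma~\ref{lem:kam} by the usual quadratic scheme, carried out in Cartesian coordinates and for all frequencies in $\O$ at once.

Choose $\sigma_0>0$ smaller than the width of analyticity of $K$ in $t$, and put $\sigma_{\nu+1}=\sigma_\nu-2^{-\nu-2}\sigma_0$. For small $\eta$ the remainder $R_0=O(\eta^M)$ is bounded by $r_0^{100}=\eta^{M-1}$ on $D_0$. Suppose that step $\nu$ has been reached, and write $r=r_\nu$ and $\sigma=\sigma_\nu-\sigma_{\nu+1}$. For small $\eta$ we have $\eta\ge\delta\ge r^{1/10}$ and $\sigma\ge r^{1/20}$. Consequently, if $\sigma_\nu$ and $r$ are reduced by fixed fractions of $\sigma$ and $r$, each point of the smaller domain is the center of a polydisc of radius $r^2$ in the larger one. Each derivative then costs a factor $r^{-2}$.

The domain $D_\nu$ is invariant under the action of $\Tset^3$ that shifts $\varphi_1,\varphi_2$ and $t$. Decompose $R_\nu=\sum R_{k,l}$ into components with characters $e^{i(k\cdot\varphi+lt)}$. Each component is holomorphic on $D_\nu$ and bounded by $r^{100}$. The mean $R_{0,0}$ is a holomorphic function of $x$ on the $r$-neighborhood of $E_\nu$. Imaginary shifts of the angles show that $|R_{k,l}|\le r^{100}e^{-(|k|+|l|)\sigma/4}$ when $\sigma_\nu$ is reduced by $\sigma/4$. So the sum of the components with $|k|+|l|>k_*:=r^{-1/10}$ is smaller than $r^{200}$ there.

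On $D_\nu$ the vector $\partial_Jh_\nu$ is within $Cr$ of $\O$. For $0<|k|+|l|\le k_*$ we therefore have
\[
|k\cdot\partial_Jh_\nu+l|\ge\delta^3k_*^{-3}-Ck_*r\ge r.
\]
The function
\[
\chi=\sum_{0<|k|+|l|\le k_*}\frac{R_{k,l}}{i(k\cdot\partial_Jh_\nu+l)}
\]
is thus holomorphic on $D_\nu$, real, even in $z_2$, and bounded by $r^{98}$. Let $\phi_\chi$ be the time-one map of its Hamiltonian flow at fixed $(t,c)$, with the sign that cancels these components. It is $r^{95}$-close to the identity on a smaller domain. It transforms the Hamiltonian into $h_{\nu+1}+R_{\nu+1}$, where $h_{\nu+1}=h_\nu+R_{0,0}$. The new remainder consists of the tail above and of Poisson brackets of $\chi$ with functions of size at most $r^{99}$. Hence
\[
|R_{\nu+1}|\le Cr^{98+99-4}+r^{200}\le r^{150}=r_{\nu+1}^{100}.
\]
We put $\Phi_{\nu+1}=\Phi_\nu\circ\phi_\chi$. The bound on $\Phi_{\nu+1}-\Phi_\nu$ and the bound on the second derivatives of $h_{\nu+1}$ follow from Cauchy's estimates.

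Take a smooth cutoff $\psi_\nu$ on $\Rset^3$ that equals $1$ within distance $r/4$ of $E_\nu$, vanishes beyond distance $r/2$, and has $|\D\psi_\nu|\le C/r$. Put $\omega^{\nu+1}=\omega^\nu+\psi_\nu\partial_JR_{0,0}$. Then $\|\omega^{\nu+1}-\omega^\nu\|_{C^1}\le r^{90}$. It follows that $E_{\nu+1}\subset E_\nu$, that $D_{\nu+1}$ lies in the domains on which the above estimates hold, and that $\omega^{\nu+1}=\partial_Jh_{\nu+1}$ near $E_{\nu+1}$. This completes the step.

Finally, \eqref{eqn:nd} gives $\|\D\Xi_0(x_0)^{-1}\|\le C\eta^{-2j}=C\eta^3/\delta$. On $Q$ we have $\|\D\Xi_\nu-\D\Xi_0(x_0)\|\le C\delta$ and $|\Xi_\nu-\Xi_0|\le\delta^3$ for all $\nu\le\infty$. The remaining assertions of (a) follow from the inverse function theorem.

\section{Kepler Elements near Parabolic Motion}

We use the following estimate. There are $\kappa,C>0$ such that, for all small $E_0\le0$, all real $|u_0|\le T(E_0)$ and all $L_0\in[\frac12,3]$, the radius $r$ and the true anomaly $f$ are holomorphic functions of $(u,E,L)$ on
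\[
|u-u_0|<\kappa,\qquad|E-E_0|<\kappa\langle u_0\rangle^{-2/3},\qquad|L-L_0|<\kappa,
\]
and satisfy $|r|\ge\langle u_0\rangle^{2/3}/C$ and $|\im f|\le1$ there.

Let $e=(1+2EL^2)^{1/2}$ and $r_0=L^2/(1+e)$. In terms of the universal anomaly $w$ and the entire functions $s_l=\sum_{i\ge0}(2E)^iw^{2i+l}/(2i+l)!$, Kepler motion is given by
\[
u=r_0w+es_3,\qquad r=\frac{\partial u}{\partial w}=r_0+es_2,\qquad r\cos f=r_0-s_2,\qquad r\sin f=Ls_1.
\]
So $r$ and $f$ are analytic in $(u,E,L)$ near every real point with $r>0$ and $e>0$, including points with $E=0$ or $L=0$. For $|u_0|\le1$ the estimate follows by compactness. For $\ell=|u_0|\ge1$ we use the scaling
\[
(u,E,L,r)\mapsto(\ell^{-1}u,\ \ell^{2/3}E,\ \ell^{-1/3}L,\ \ell^{-2/3}r),
\]
which preserves $e$ and $f$. It sends the base point into the compact set
\[
|u|=1,\qquad-\tfrac12\pi^{2/3}\le E\le0,\qquad0\le L\le3,\qquad e\ge\tfrac12,
\]
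on which $r>0$. Compactness and scaling back give the estimate.

By \eqref{eqn:V} it follows that $|V|\le C\epsilon^4\langle u_0\rangle^{-2}$ on these domains when $|\im\varpi|\le101$. This bound is much smaller than the radius of the domain in $E$. So the equation $E+V=I$, with $L=c+I/\Omega$, can be solved for $E$ by contraction. After decreasing $\kappa$, this gives the function $W$ on \eqref{eqn:dom}.

\begin{thebibliography}{99}

\bibitem{AMS23}
M.-C. Arnaud, J.~E. Massetti and A. Sorrentino, On the fragility of periodic tori for families of symplectic twist maps, \textit{Adv. Math.} \textbf{429} (2023), 109175.

\bibitem{BT00}
A.~V. Bolsinov and I.~A. Taimanov, Integrable geodesic flows with positive topological entropy, \textit{Invent. Math.} \textbf{140} (2000), 639--650.

\bibitem{DGG15}
A. Delshams, M. Gonchenko and S. Gonchenko, On dynamics and bifurcations of area-preserving maps with homoclinic tangencies, arXiv:1407.5473.

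\bibitem{D04}
R. Dujardin, H\'enon-like mappings in $\Cset^2$, \textit{Amer. J. Math.} \textbf{126} (2004), 439--472.

\bibitem{FS24}
C. Fierobe and A. Sorrentino, On the existence of periodic invariant curves for analytic families of twist maps and billiards, arXiv:2407.17090.

\bibitem{FM89}
S. Friedland and J. Milnor, Dynamical properties of plane polynomial automorphisms, \textit{Ergodic Theory Dynam. Systems} \textbf{9} (1989), 67--99.

\bibitem{GMP24}
M. Garrido, P. Mart\'in and J. Paradela, Parabolic saddles and Newhouse domains in celestial mechanics, arXiv:2411.02761.

\bibitem{GK26}
A. Gorodetski and V. Kaloshin, On the Hausdorff dimension of oscillatory motions in three-body problems, arXiv:2610.25750.

\bibitem{GMS16}
M. Guardia, P. Mart\'in and T.~M. Seara, Oscillatory motions for the restricted planar circular three body problem, \textit{Invent. Math.} \textbf{203} (2016), 417--492. Theorem numbers refer to arXiv:1207.6531.

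\bibitem{KT05}
A. Knauf and I.~A. Taimanov, On the integrability of the $n$-centre problem, \textit{Math. Ann.} \textbf{331} (2005), 631--649.

\bibitem{LS80}
J. Llibre and C. Sim\'o, Oscillatory solutions in the planar restricted three-body problem, \textit{Math. Ann.} \textbf{248} (1980), 153--184.

\bibitem{MPC25}
A.~J. Maciejewski, M. Przybylska and T. Combot, Non-integrability of the $n$-body problem, arXiv:2502.01426.

\bibitem{MM74}
L. Markus and K.~R. Meyer, Generic Hamiltonian dynamical systems are neither integrable nor ergodic, \textit{Mem. Amer. Math. Soc.} \textbf{144} (1974).

\bibitem{McG73}
R. McGehee, A stable manifold theorem for degenerate fixed points with applications to celestial mechanics, \textit{J. Differential Equations} \textbf{14} (1973), 70--88.

\bibitem{MO17}
K.~R. Meyer and D.~C. Offin, \textit{Introduction to Hamiltonian Dynamical Systems and the $N$-Body Problem}, 3rd ed., Springer, Cham, 2017.

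\bibitem{MR97}
L. Mora and N. Romero, Moser's invariant curves and homoclinic bifurcations, \textit{Dynam. Systems Appl.} \textbf{6} (1997), 29--41.

\bibitem{M56}
J. Moser, The analytic invariants of an area-preserving mapping near a hyperbolic fixed point, \textit{Comm. Pure Appl. Math.} \textbf{9} (1956), 673--692.

\bibitem{M60}
J. Moser, On the integrability of area preserving Cremona mappings near an elliptic fixed point, \textit{Bol. Soc. Mat. Mexicana} (2) \textbf{5} (1960), 176--180.

\bibitem{M73}
J. Moser, \textit{Stable and Random Motions in Dynamical Systems}, Princeton University Press, Princeton, 1973.

\bibitem{P92}
H. Poincar\'e, \textit{Les m\'ethodes nouvelles de la m\'ecanique c\'eleste}, Vol.~I, Gauthier-Villars, Paris, 1892.

\bibitem{Po82}
J. P\"oschel, Integrability of Hamiltonian systems on Cantor sets, \textit{Comm. Pure Appl. Math.} \textbf{35} (1982), 653--696.

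\bibitem{T01}
A. Tsygvintsev, The meromorphic non-integrability of the three-body problem, \textit{J. Reine Angew. Math.} \textbf{537} (2001), 127--149.

\bibitem{X92}
Z. Xia, Melnikov method and transversal homoclinic points in the restricted three-body problem, \textit{J. Differential Equations} \textbf{96} (1992), 170--184.

\bibitem{Y21}
K. Yagasaki, Nonintegrability of the restricted three-body problem, arXiv:2106.04925.

\end{thebibliography}

\end{document}
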